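\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\vb}{\overline{v}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sgn}{sgn}

\title[A counterexample to the Feigin-Kirillov-Loktev conjecture]{A counterexample to the Feigin-Kirillov-Loktev conjecture on fusion products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin-Kirillov-Loktev conjectured that the $k$-th Cartan power of a fusion product $V(\lambda^1)*\cdots*V(\lambda^N)$ is $V(k\lambda^1)*\cdots*V(k\lambda^N)$. We disprove this for $\mathfrak{sl}_7$ and for every simple Lie algebra of rank at least 7. In our example it fails for all $k\geq 2$ and all evaluation parameters, and the ratio of the dimensions does not tend to 1. We also show that the degrees of generators of the associated graded algebras are unbounded as the rank grows.
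\end{abstract}

\maketitle

\section{Introduction}

\subsection{The fusion products}
Let $\g$ be a complex simple Lie algebra. We write $V(\mu)$ for the irreducible module with dominant integral highest weight $\mu$, and $v_\mu$ for a highest weight vector. Fix a finite set $I$, dominant integral weights $(\lambda^p)_{p\in I}$ and pairwise distinct complex numbers $(z_p)_{p\in I}$. For $k\geq 0$, the current algebra $\g[t]=\g\otimes\CC[t]$ acts on
\[
M_k=\bigotimes_{p\in I}V(k\lambda^p)\qquad\textrm{by}\qquad x\otimes\phi\mapsto\sum_{p\in I}\phi(z_p)\,x^{(p)},
\]
where $x^{(p)}$ is $x$ acting on the $p$-th tensorand. The vector $v_k=\bigotimes_p v_{k\lambda^p}$ is cyclic, so the degree in $t$ gives an exhaustive filtration $M_k^{\leq d}=U(\g[t])_{\leq d}\,v_k$. The graded $\g[t]$-module
\[
F_k=\bigoplus_{d\geq 0}M_k^{\leq d}/M_k^{\leq d-1}
\]
is the fusion product of the $V(k\lambda^p)$, introduced by Feigin-Loktev~\cite{FL}. It is generated by the class $\vb_k$ of $v_k$, and $\dim F_k=\prod_p\dim V(k\lambda^p)$.

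\subsection{The Feigin-Kirillov-Loktev conjecture}
For a cyclic module $W$ with cyclic vector $w$, the $k$-th Cartan power $W^{[k]}$ is the submodule of $W^{\otimes k}$ generated by $w^{\otimes k}$. For example, $V(\mu)^{[k]}=V(k\mu)$. In 2005, Feigin-Kirillov-Loktev observed that there is a surjection $F_k\to F_1^{[k]}$ \cite[Proposition 2.10]{FKL} and proposed the following.

\begin{Conj}[{\cite[Conjecture 2.11]{FKL}}]\label{conj}
For any simple $\g$ and any weights $\lambda^p$, we have $F_1^{[k]}\cong F_k$.
\end{Conj}

Equivalently, the commutative graded algebra $A=\bigoplus_{k\geq 0}F_k^*$ (see \S\ref{alg}) is generated in degree one. Geometrically, the conjecture says that the closure of the orbit of $\CC\vb_1$ in $\mathbb{P}(F_1)$ is a degeneration of a product of flag varieties, with the same Hilbert function.

The known cases come from the affine Demazure modules. Using a theorem of Chari-Loktev~\cite{CL}, Feigin-Kirillov-Loktev proved the conjecture in type $A$ when $\lambda^p=l\omega_{i_p}$ with a common $l$ \cite[Corollary 2.17]{FKL}. For related realizations of fusion products inside integrable modules, see~\cite{FF} for $\mathfrak{sl}_2$ and~\cite{FoL,Nao} for Kirillov-Reshetikhin modules. The analogous statement for the PBW-graded modules of type $A$ is a theorem of Feigin-Fourier-Littelmann~\cite{FFL}. We know of no earlier counterexample to Conjecture \ref{conj}.

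\subsection{The main result}
Let $n\geq 3$, and assume that the Dynkin diagram of $\g$ has a subdiagram of type $A_{2n}$. Let $\omega_1,\dots,\omega_{2n}$ be the fundamental weights of its consecutive nodes. Take
\[
I=\{r_1,\dots,r_n\}\sqcup\{c_1,\dots,c_n\}\sqcup I_0,\qquad |I_0|=2n,
\]
put $L=4n^2$ and $\rho=\omega_1+\cdots+\omega_{2n}$, and define
\begin{equation}\label{weights}
\begin{aligned}
\lambda^{r_i}&=\omega_i+L(\omega_1+\cdots+\omega_{i-1}) &&(1\leq i\leq n),\\
\lambda^{c_j}&=\omega_{n+j}+L(\omega_{n+j+1}+\cdots+\omega_{2n}) &&(1\leq j\leq n),\\
\lambda^{p}&=L\rho &&(p\in I_0).
\end{aligned}
\end{equation}

\begin{Thm}\label{main}
For the weights \eqref{weights} and any pairwise distinct $(z_p)_{p\in I}$, the following hold.
\begin{enumerate}
\item For every $k\geq 2$, we have $\dim F_1^{[k]}<\dim F_k$.
\item The limit $\lim_{k\to\infty}\dim F_1^{[k]}/\dim F_k$ exists and is less than $1$.
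\item For $2\leq k\leq n-1$, the degree $k$ part of $A$ is not contained in the subalgebra generated by the parts of degree less than $k$.
\end{enumerate}
\end{Thm}

Every connected Dynkin diagram of rank at least 7 contains $A_6$.

\begin{Cor}
Conjecture \ref{conj} is false for $\mathfrak{sl}_7$ and for every simple Lie algebra of rank at least $7$. There is no bound, independent of $\g$ and the weights, on the degrees of generators of $A$.
\end{Cor}

By (2), the orbit closure and the product of flag varieties differ in dimension or in degree, so the conjecture is not repaired by normalization or by taking $k$ large. Since the parameters $z_p$ are arbitrary, the failure is not caused by a special choice of them. It is thus a different matter from the Feigin-Loktev conjecture on the independence of the parameters (see~\cite{FL} and \cite[\S2]{KM}). We do not decide Conjecture \ref{conj} for the remaining Lie algebras of ranks $2$ to $6$, and the weights \eqref{weights} are not meant to be minimal.

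Our proof compares relations with an explicit element. We choose commuting currents indexed by the edges of a complete bipartite graph. At $k=1$, the relations among them bound a certain degree by a number of disjoint cycles in the graph. At $k=2$, a $3\times 3$ determinant exceeds the resulting bound.

Two ingredients have precedents. The tensorands indexed by $I_0$ make $\g$ behave like its abelianization, which is a variant of the link between fusion products with a large factor and PBW degenerations in Fourier's work~\cite{Fou}. The degree filtration on the functions on a finite set, used in \S\ref{rel}, is the method of orbit harmonics~\cite{GP}. It is studied for lattice points of polytopes in~\cite{RR} and for permutation matrices in~\cite{Rho}.

\medskip
\noindent{\bf Organization of the paper.}
In \S\ref{alg}, we realize $A$ as an algebra of functions. The relations are proven in \S\ref{rel}, and the determinantal elements are constructed in \S\ref{det}. We combine them in \S\ref{proof}.

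\section{The algebra of fusion products}\label{alg}
In this section, $\g$ and the weights are arbitrary.

\subsection{Matrix coefficients}
Let $\n\subseteq\g$ be the sum of the negative root spaces. The currents with values in the opposite Borel subalgebra act on $v_k$ by scalars. Hence
\begin{equation}\label{pbw}
M_k^{\leq d}=U(\n[t])_{\leq d}\,v_k,\qquad F_k=U(\n[t])\,\vb_k.
\end{equation}
For $\eta\in F_k^*$, consider the polynomial function $\xi\mapsto\eta(e^{\xi}\vb_k)$ on $\n[t]$. The powers $\xi^l$ span $U(\n[t])$, so this function determines $\eta$. Let $A_k\cong F_k^*$ be the space of these functions.

The embedding $M_{k'+k''}\to M_{k'}\otimes M_{k''}$ respects the filtrations. It induces a $\g[t]$-homomorphism $F_{k'+k''}\to F_{k'}\otimes F_{k''}$ sending $\vb_{k'+k''}$ to $\vb_{k'}\otimes\vb_{k''}$, whose dual is the multiplication of functions. Thus, $A=\bigoplus_{k\geq 0}A_k$ is a graded integral domain. Writing $A_1^k\subseteq A_k$ for the span of the products of $k$ elements of $A_1$, we have
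\begin{equation}\label{dims}
\dim A_k=\dim F_k,\qquad \dim A_1^k=\dim F_1^{[k]}.
\end{equation}

\subsection{Leading terms}
Let $\hbar$ be a variable, and let $u\mapsto u_\hbar$ be the map on $U(\n[t])$ induced by $t\mapsto\hbar t$.

\begin{Lem}\label{lead}
Let $\eta\in M_k^*$ and $d\geq 0$. Assume that $\eta(e^{\xi_\hbar}v_k)\in\hbar^d\CC[\hbar]$ for all $\xi\in\n[t]$. Then the coefficient of $\hbar^d$, as a function of $\xi$, belongs to $A_k$.
\end{Lem}

\begin{proof}
Rescaling $\xi$ shows that $\eta(\xi_\hbar^l v_k)\in\hbar^d\CC[\hbar]$ for all $l$. Hence $\eta(u_\hbar v_k)\in\hbar^d\CC[\hbar]$ for all $u\in U(\n[t])$. By \eqref{pbw}, $\eta$ vanishes on $M_k^{\leq d-1}$. It induces a functional $\overline{\eta}$ on the degree $d$ part of $F_k$, which we extend by zero to the other degrees. Then $\overline{\eta}(u\vb_k)$ is the coefficient of $\hbar^d$ in $\eta(u_\hbar v_k)$.
\end{proof}

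\subsection{Subdiagrams}
Let $\lv\subseteq\g$ be the simple subalgebra attached to a connected subdiagram. Restricting the weights to $\lv$, we get $M_k^{\lv}$, $F_k^{\lv}$ and $A^{\lv}$.

\begin{Lem}\label{levi}
Restriction of functions from $\n[t]$ to $(\n\cap\lv)[t]$ is a surjection $A\to A^{\lv}$ of graded algebras.
\end{Lem}

\begin{proof}
The subalgebra $U((\n\cap\lv)[t])$ is the sum of the weight spaces of $U(\n[t])$ whose weights lie in the root lattice of $\lv$. By \eqref{pbw}, $M_k^{\lv}$ is a sum of weight spaces of $M_k$, and its filtration is the induced one. Hence $F_k^{\lv}$ embeds into $F_k$, compatibly with the cyclic vectors.
\end{proof}

\section{The relations}\label{rel}
In \S\ref{rel} and \S\ref{det}, we take $\g=\mathfrak{sl}_{2n+1}$ and the weights \eqref{weights}. The subalgebra $\n$ consists of the strictly lower triangular matrices.

\subsection{The commuting currents}
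For $1\leq m\leq n$, let $\EE_m=\{(i,j)\mid 1\leq i\leq m,\ 0\leq j\leq m\}$. For $(i,j)\in\EE_n$, we define $f_{ij}$ to be the matrix unit $E_{n+1+j,\,i}$. Its weight is $-(\alpha_i+\cdots+\alpha_{n+j})$. The product of any two of these matrices is zero, so they commute. Put
\[
T_{ij}=\{r_{i'}\mid i<i'\leq n\}\cup\{c_{j'}\mid 1\leq j'<j\},\qquad s_{ij}=2n+|T_{ij}|.
\]
Note that $s_{ij}\leq 4n-2$. We define elements of $\n[t]$ by
\[
X_{ij}=f_{ij}\otimes t^{s_{ij}}\quad(j\geq 0),\qquad
Y_{ij}=\frac{f_{ij}\otimes t^{s_{ij}+1}}{z_{r_i}-z_{c_j}}\quad(j\geq 1).
\]
A \emph{monomial of size $m$} is a product
\[
X^{d-b}Y^b=\prod_{(i,j)\in\EE_m}X_{ij}^{d_{ij}-b_{ij}}Y_{ij}^{b_{ij}},
\]
where $d$ and $b$ are arrays of integers on $\EE_m$ with $0\leq b\leq d$ and $b_{i0}=0$. We write $|d|$ and $|b|$ for the sums of the entries, and put $\pi(d)=\sum_i d_{i0}$. Let $d^{(m)}$ be the array on $\EE_m$ with entries $m-2$ for $j=0$ and $1$ for $j\geq 1$. We have $|d^{(m)}|=2m(m-1)$.

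\subsection{Summary}
\begin{Thm}\label{relations}
Let $3\leq m\leq n$, and let $u=X^{d-b}Y^b$ be a monomial of size $m$.
\begin{enumerate}
\item[(R1)] If $u\vb_k\neq 0$, then $|d|\leq 2mk$.
\item[(R2)] If $u\vb_1\neq 0$ and $|d|=2m$, then $2|b|+\pi(d)\leq m$.
\item[(R3)] Assume $d=d^{(m)}$ and $|b|=m-1$. For any factorization $u=u'u''$ into monomials and any $k',k''\geq 1$ with $k'+k''=m-1$, we have $u'\vb_{k'}=0$ or $u''\vb_{k''}=0$.
\end{enumerate}
\end{Thm}

All three statements will follow from the estimate in \S\ref{interp}.

\subsection{An auxiliary interpolation problem}\label{interp}
\begin{Def}
For an array $d$ on $\EE_m$, let $\OO_k(d)$ be the set of integer arrays $a$ on $\EE_m$ such that $0\leq a\leq d$, $a_{i0}=d_{i0}$ and
\begin{equation}\label{cap}
\sum_{j=0}^m a_{ij}\leq k\quad(1\leq i\leq m),\qquad
\sum_{i=1}^m(d_{ij}-a_{ij})\leq k\quad(1\leq j\leq m).
\end{equation}
For a non-empty finite set $\OO$ of arrays, let $\delta(\OO)$ be the least $e\geq 0$ such that every function on $\OO$ is a polynomial of degree at most $e$ in the entries.
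\end{Def}

\begin{Prop}\label{estimate}
If $X^{d-b}Y^b\,\vb_k\neq 0$, then $\OO_k(d)\neq\emptyset$ and $|b|\leq\delta(\OO_k(d))$.
\end{Prop}

\begin{proof}
Let $\phi_{ij}(t)=\prod_{p\in I_0\cup T_{ij}}(t-z_p)$, which is monic of degree $s_{ij}$. Put
\[
\widetilde{X}_{ij}=f_{ij}\otimes\phi_{ij}(t),\qquad
\widetilde{Y}_{ij}=f_{ij}\otimes\phi_{ij}(t)\frac{t-z_{c_j}}{z_{r_i}-z_{c_j}},
\]
and $D=\sum s_{ij}d_{ij}$. Then $\widetilde{X}^{d-b}\widetilde{Y}^b v_k$ lies in $M_k^{\leq D+|b|}$, and its class is $X^{d-b}Y^b\vb_k$.

Define commuting operators on $M_k$ by
\[
R_{ij}=\phi_{ij}(z_{r_i})f_{ij}^{(r_i)},\qquad
C_{ij}=\phi_{ij}(z_{c_j})f_{ij}^{(c_j)}\quad(j\geq 1),\qquad C_{i0}=0.
\]
If $p=r_{i'}$ with $i'<i$, or $p=c_{j'}$ with $j'>j$, then $\lambda^p$ vanishes on the nodes $i,\dots,n+j$. For such $p$ we have $f_{ij}^{(p)}v_k=0$. Since all the operators $f_{ij}^{(p)}$ commute, we get
\begin{equation}\label{RC}
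\widetilde{X}^{d-b}\widetilde{Y}^b v_k=(R+C)^{d-b}R^b\,v_k.
\end{equation}

Under the special linear algebra on the indices $i,\dots,2n+1$, the vector $v_{k\lambda^{r_i}}$ generates the $k$-th symmetric power of the vector representation. Hence it is killed by any product of $k+1$ factors from $f_{i0},\dots,f_{in}$. Under the special linear algebra on the indices $1,\dots,n+1+j$, the vector $v_{k\lambda^{c_j}}$ generates the $k$-th symmetric power of the dual vector representation. Hence it is killed by any product of $k+1$ factors from $f_{1j},\dots,f_{nj}$. Therefore, $R^aC^{d-a}v_k=0$ unless $a\in\OO_k(d)$.

Write $\binom{a}{b}=\prod\binom{a_{ij}}{b_{ij}}$. For a function $\varphi$ on $\OO_k(d)$, put
\[
\Psi(\varphi)=\sum_{a\in\OO_k(d)}\varphi(a)\binom{d}{a}R^aC^{d-a}v_k.
\]
By \eqref{RC} and the identity $\binom{d}{b}\binom{d-b}{a-b}=\binom{d}{a}\binom{a}{b}$, the function $\varphi_b(a)=\binom{a}{b}$ satisfies
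\begin{equation}\label{Psi}
\Psi(\varphi_b)=\binom{d}{b}\widetilde{X}^{d-b}\widetilde{Y}^b v_k\in M_k^{\leq D+|b|}.
\end{equation}
In particular, $\OO_k(d)\neq\emptyset$.

The entries $a_{i0}$ are constant on $\OO_k(d)$, and $\varphi_{b'}$ vanishes there unless $b'\leq d$. So the polynomial functions of degree at most $e$ on $\OO_k(d)$ are spanned by the $\varphi_{b'}$ with $b'\leq d$, $b'_{i0}=0$ and $|b'|\leq e$. If $|b|>\delta(\OO_k(d))$, then $\varphi_b$ is a linear combination of such $\varphi_{b'}$ with $|b'|<|b|$. Applying \eqref{Psi} to each $b'$ gives $\Psi(\varphi_b)\in M_k^{\leq D+|b|-1}$, that is, $X^{d-b}Y^b\vb_k=0$.
\end{proof}

\subsection{A proof of (R1)}\label{pR1}
Take $a\in\OO_k(d)$ and add the $2m$ inequalities \eqref{cap}. The sum of the left-hand sides is $|d|$, so $|d|\leq 2mk$. We also see that if $|d|=2mk$, then all of \eqref{cap} are equalities for every $a\in\OO_k(d)$.

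\subsection{A proof of (R2)}
Consider the graph on the vertices $r_1,\dots,r_m,c_1,\dots,c_m$ with $d_{ij}$ edges between $r_i$ and $c_j$, and $d_{i0}$ loops at $r_i$. Given $a\in\OO_1(d)$, direct $a_{ij}$ of the edges between $r_i$ and $c_j$ away from $r_i$, and the others away from $c_j$. By \S\ref{pR1}, every vertex has out-degree one. So each connected component has exactly one cycle, this cycle is directed, and all the other edges point toward it.

If the cycle is a loop or a pair of parallel edges, the entries of $a$ on that component are determined. Otherwise, there are two possibilities for them, one for each direction of the cycle. In the latter case, the cycle contains at least two of the vertices $r_i$, and these carry no loop. Exactly $m-\pi(d)$ of the $r_i$ carry no loop, so the number $l$ of such components satisfies $2l\leq m-\pi(d)$.

The set $\OO_1(d)$ is thus a product of singletons and $l$ two-point sets, in disjoint groups of coordinates. Hence $\delta(\OO_1(d))\leq l$, and Proposition \ref{estimate} applies.

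\subsection{A proof of (R3)}
We need an elementary fact, which also follows from~\cite{Rho}.

\begin{Lem}\label{perm}
Let $\OO$ be a non-empty set of $l\times l$ permutation matrices, where $l\geq 1$. Then $\delta(\OO)\leq l-1$. If $\OO$ is not the set of all of them, then $\delta(\OO)\leq l-2$.
\end{Lem}

\begin{proof}
Let $\chi_\sigma$ be the indicator function of a permutation $\sigma$, restricted to $\OO$. It is a product of $l-1$ entries, which gives the first claim. For a transposition $\tau$, the sum $\chi_\sigma+\chi_{\sigma\tau}$ is a product of $l-2$ entries. Hence all the $\chi_\sigma$ agree up to sign, modulo the polynomials of degree at most $l-2$. If some permutation is missing from $\OO$, one of them is zero.
\end{proof}

Write $u'=X^{d'-b'}Y^{b'}$ and $u''=X^{d''-b''}Y^{b''}$, and assume that $u'\vb_{k'}$ and $u''\vb_{k''}$ are both non-zero. By (R1), we have $|d'|=2mk'$ and $|d''|=2mk''$. By \S\ref{pR1}, for every $a\in\OO_{k'}(d')$ the matrix $(a_{ij})_{1\leq i,j\leq m}$ has
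\[
\textrm{row sums } k'-d'_{i0}\qquad\textrm{and column sums } \sum_i d'_{ij}-k'.
\]
The same holds with double primes. For each row and each column, the primed and double-primed sums are non-negative and add up to 1. So $\OO_{k'}(d')$ is a set of permutation matrices on a fixed set of $l'$ rows and $l'$ columns. Likewise for $\OO_{k''}(d'')$ with some $l''$, and $l'+l''=m$.

If $l',l''\geq 1$, Proposition \ref{estimate} and Lemma \ref{perm} give $|b'|+|b''|\leq m-2$, a contradiction. So we may assume $l'=m$ and $l''=0$. Then $\OO_{k''}(d'')$ is a singleton, and $|b''|=0$. Its column sums vanish, so $\sum_i d''_{ij}=k''\geq 1$ for $j\geq 1$. Hence $d'_{ij}=0$ for some $i,j\geq 1$, and $\OO_{k'}(d')$ omits a permutation. Lemma \ref{perm} gives $|b'|\leq m-2$, again a contradiction.

\section{The determinantal elements}\label{det}

\subsection{Summary}
Let $\CC[x,y]$ be the polynomial ring in the variables $x_{ij}$ and $y_{ij}$ for $(i,j)\in\EE_n$, with the convention $y_{i0}=0$. Evaluating functions at
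\begin{equation}\label{special}
\xi=\sum x_{ij}X_{ij}+\sum y_{ij}Y_{ij}
\end{equation}
defines an algebra homomorphism $\res:A\to\CC[x,y]$. The currents $X_{ij},Y_{ij}$ commute, so
\begin{equation}\label{occur}
\textrm{if $x^{d-b}y^b$ occurs in an element of $\res(A_k)$, then $X^{d-b}Y^b\vb_k\neq 0$.}
\end{equation}

\begin{Thm}\label{exist}
Let $d$ be an array on $\EE_m$, where $m\leq n$. Let $G$ be a non-zero linear combination of the polynomials $(x+y)^a x^{d-a}$ for $a\in\OO_k(d)$. Then the homogeneous part of $G$ of lowest degree in $y$ belongs to $\res(A_k)$.
\end{Thm}

The proof is in \S\ref{pexist}, after preparation in \S\ref{divdiff} and \S\ref{expansion}.

\subsection{Divided differences}\label{divdiff}
Let $N=\exp\n$ be the group of lower unitriangular matrices. For a dominant weight $\mu$, let $H(\mu)$ be the space of functions $g\mapsto\eta(gv_\mu)$ on $N$, where $\eta\in V(\mu)^*$. We have $1\in H(\mu)$ and $H(\mu)H(\nu)\subseteq H(\mu+\nu)$. In particular, $H(\mu)\subseteq H(\mu+\nu)$.

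The space $H(\omega_l)$ is spanned by the $l\times l$ minors in the first $l$ columns. For $i<l$, the entry $g_{li}$ is the minor with rows $1,\dots,i-1,l$ and columns $1,\dots,i$. Up to sign, the entry $(g^{-1})_{li}$ is the minor with rows $\{1,\dots,l\}\setminus\{i\}$ and columns $1,\dots,l-1$. Thus,
\begin{equation}\label{entries}
\textrm{column $i$ of $g$ has entries in $H(\omega_i)$, and row $l$ of $g^{-1}$ has entries in $H(\omega_{l-1})$.}
\end{equation}

We now define some functions of $(g_p)_{p\in I}\in N^I$. Let $K(t)$ be the matrix polynomial of degree less than $2n$ with $K(z_p)=g_p$ for $p\in I_0$. It is lower unitriangular. Let $\phi(t)=\prod_{p\in I_0}(t-z_p)$. For $p\notin I_0$, put $h_p=K(z_p)^{-1}g_p$ and
\[
\theta_{ij}^p=\frac{1}{\phi(z_p)}\times
\begin{cases}
(h_p)_{n+1+j,\,i} & (p\in\{r_1,\dots,r_n\}),\\
-(h_p^{-1})_{n+1+j,\,i} & (p\in\{c_1,\dots,c_n\}).
\end{cases}
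\]
For $S\subseteq I\setminus I_0$, the divided difference over $S$ is
\[
\theta_{ij}[S]=\sum_{p\in S}\frac{\theta_{ij}^p}{\prod_{p'\in S\setminus\{p\}}(z_p-z_{p'})}.
\]
Finally, we put
\[
P_{ij}=\theta_{ij}[T_{ij}\cup\{r_i\}]\quad(j\geq 0),\qquad
Q_{ij}=\theta_{ij}[T_{ij}\cup\{c_j\}]\quad(j\geq 1),\qquad Q_{i0}=P_{i0}.
\]

\begin{Lem}\label{member}
For $a\in\OO_k(d)$, the product $P^aQ^{d-a}$ belongs to $\bigotimes_{p\in I}H(k\lambda^p)$.
\end{Lem}

\begin{proof}
The entries of $K(z_p)^{\pm 1}$ are polynomials of degree at most $2n$ in the entries of the $g_{p'}$, $p'\in I_0$. By \eqref{entries}, they lie in $H(2n\rho)$ as functions of each such $g_{p'}$. Again by \eqref{entries}, as a function of $g_p$, the element $\theta_{ij}^p$ lies in $H(\omega_i)$ if $p=r_{i'}$, and in $H(\omega_{n+j})$ if $p=c_{j'}$.

So $P_{ij}$ lies in $\bigotimes_p H(\mu^p)$, where $\mu^p$ is $2n\rho$ for $p\in I_0$, is $\omega_i$ for $p=r_{i'}$ with $i'\geq i$, is $\omega_{n+j}$ for $p=c_{j'}$ with $j'<j$, and is $0$ otherwise. For $Q_{ij}$ with $j\geq 1$, the same holds with the conditions $i'>i$ and $j'\leq j$.

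Add these weights over the factors of $P^aQ^{d-a}$. The coefficient of $\omega_i$ at $r_i$ is $\sum_j a_{ij}$, and that of $\omega_{n+j}$ at $c_j$ is $\sum_i(d_{ij}-a_{ij})$. Both are at most $k$ by \eqref{cap}. Every other non-zero coefficient is at a place where $k\lambda^p$ has coefficient $kL$, and it is at most $2n|d|\leq 4n^2k=kL$.
\end{proof}

\subsection{Expansions in $\hbar$}\label{expansion}
For $\xi\in\n[t]$, put $\gamma=e^{\xi}$, which is a matrix polynomial. We substitute $g_p=\gamma(\hbar z_p)$, so that $P_{ij}$ and $Q_{ij}$ become polynomials in $\hbar$.

\begin{Lem}\label{orders}
For any $\xi$, the polynomials $P_{ij}$ and $Q_{ij}$ are divisible by $\hbar^{s_{ij}}$, and $P_{ij}-Q_{ij}$ is divisible by $\hbar^{s_{ij}+1}$. If $\xi$ is given by \eqref{special}, then
\[
Q_{ij}=\hbar^{s_{ij}}x_{ij}+O(\hbar^{s_{ij}+1}),\qquad P_{ij}-Q_{ij}=\hbar^{s_{ij}+1}y_{ij}.
\]
\end{Lem}

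\begin{proof}
Divide with remainder in a variable $w$:
\[
\gamma(w)=\kappa(w,\hbar)+q(w,\hbar)\prod_{p\in I_0}(w-\hbar z_p),\qquad \deg_w\kappa<2n.
\]
Here, $\kappa$ and $q$ are matrix polynomials in $w$ and $\hbar$, and $\kappa$ is lower unitriangular. So $\Xi=\kappa^{-1}q$ is also a matrix polynomial. We have $K(t)=\kappa(\hbar t,\hbar)$, and hence
\[
h_p^{\pm 1}=1\pm\hbar^{2n}\phi(z_p)\,\Xi(\hbar z_p,\hbar)+O(\hbar^{4n}).
\]
In both cases of its definition, therefore,
\[
\theta_{ij}^p=\hbar^{2n}\,\Xi_{n+1+j,\,i}(\hbar z_p,\hbar)+O(\hbar^{4n}).
\]
Let $l=|T_{ij}|$. The divided difference of $t^e$ over $l+1$ points is $0$ for $e<l$, is $1$ for $e=l$, and is the sum of the points for $e=l+1$. Since $s_{ij}=2n+l<4n$, both $P_{ij}$ and $Q_{ij}$ have the form $c\,\hbar^{s_{ij}}+O(\hbar^{s_{ij}+1})$, where $c$ is the coefficient of $w^l$ in $\Xi_{n+1+j,\,i}(w,0)$. This proves the first claim.

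Now let $\xi$ be given by \eqref{special}. The products of the $f_{ij}$ vanish, so $\gamma=1+\xi$. Moreover, $K=1+K'$, where $K'(t)$ is the remainder of $\xi(\hbar t)$ modulo $\phi(t)$. It follows that $h_p^{\pm 1}=1\pm(\xi(\hbar z_p)-K'(z_p))$. Hence, with $s=s_{ij}$, the element $\theta_{ij}^p$ is the value at $z_p$ of the quotient of
\[
\hbar^{s}x_{ij}t^{s}+\hbar^{s+1}\frac{y_{ij}}{z_{r_i}-z_{c_j}}t^{s+1}
\]
on division by $\phi(t)$. For $j=0$, the second term is omitted. In this quotient, the coefficient of $t^{l+1}$ is $\hbar^{s+1}y_{ij}/(z_{r_i}-z_{c_j})$, and that of $t^l$ is $\hbar^sx_{ij}+O(\hbar^{s+1})$. Taking the two divided differences gives the second claim.
\end{proof}

\subsection{A proof of Theorem \ref{exist}}\label{pexist}
Let $G_e$ be the part of $G$ of lowest degree $e$ in $y$, and put $D=\sum s_{ij}d_{ij}$. The function $G(Q,P-Q)$ on $N^I$ is a linear combination of the products $P^aQ^{d-a}$ with $a\in\OO_k(d)$. By Lemma \ref{member}, there is $\eta\in M_k^*$ such that it equals $\eta(\bigotimes_p g_pv_{k\lambda^p})$. At $g_p=\gamma(\hbar z_p)$, this is $\eta(e^{\xi_\hbar}v_k)$.

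Every monomial of $G$ has the form $x^{d-b}y^b$ with $|b|\geq e$. By Lemma \ref{orders}, $\eta(e^{\xi_\hbar}v_k)$ is divisible by $\hbar^{D+e}$ for all $\xi$. By Lemma \ref{lead}, the coefficient of $\hbar^{D+e}$ is an element of $A_k$. By the second claim of Lemma \ref{orders}, its image under $\res$ is $G_e$.

\subsection{Two applications}
\begin{Cor}\label{elements}
The monomial $\Omega=x_{10}x_{20}x_{30}x_{11}x_{12}x_{13}$ belongs to $\res(A_1)$. For $3\leq m\leq n$, the space $\res(A_{m-1})$ contains a non-zero polynomial $\Delta_m$ all of whose monomials $x^{d-b}y^b$ have $d=d^{(m)}$ and $|b|=m-1$.
\end{Cor}

\begin{proof}
For $\Omega$, take $d$ to be its exponent, and take $a$ with $a_{i0}=1$ for $i\leq 3$ and all the other entries zero. Then $a\in\OO_1(d)$, and Theorem \ref{exist} applies to $G=\Omega$.

For $\Delta_m$, take $d=d^{(m)}$. The set $\OO_{m-1}(d)$ consists of the arrays with $a_{i0}=m-2$ whose remaining entries form a permutation matrix. Summing over them with signs, we get
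\[
G=\sum_{a}\sgn(a)(x+y)^ax^{d-a}=x^d\det\left(1+\frac{y_{ij}}{x_{ij}}\right)_{1\leq i,j\leq m}.
\]
The matrix with all entries $1$ has rank one. So the determinant is the sum of $\det(y_{ij}/x_{ij})$ and of all the cofactors of the matrix $(y_{ij}/x_{ij})$. The sum of the cofactors has degree $m-1$ in $y$. It is non-zero, because $\prod_{i<m}y_{ii}/x_{ii}$ occurs in it with coefficient 1. Let $\Delta_m$ be $x^d$ times this sum.
\end{proof}

\section{A proof of Theorem \ref{main}}\label{proof}

\subsection{A reduction}
Let $\g$ be as in Theorem \ref{main}, and let $\lv\cong\mathfrak{sl}_{2n+1}$ be the subalgebra of the subdiagram. We also write $\res$ for the composite $A\to A^{\lv}\to\CC[x,y]$. By Lemma \ref{levi}, the spaces $\res(A_k)$ are the same for $\g$ and for $\lv$. So Theorem \ref{relations}, combined with \eqref{occur}, and Corollary \ref{elements} apply to them.

Let $x^{d-b}y^b$ be a monomial of size 3 which occurs in an element of $\res(A_1^k)$. It is a product of $k$ monomials of size 3, each occurring in an element of $\res(A_1)$. By (R1), each factor has total degree at most 6. If $|d|=6k$, every factor has total degree exactly 6, and (R2) applies to it. Thus,
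\begin{equation}\label{ineq}
|d|=6k\quad\Longrightarrow\quad 2|b|+\pi(d)\leq 3k.
\end{equation}
On the other hand, every monomial of $\Delta_3$ satisfies
\begin{equation}\label{violate}
|d|=12,\qquad 2|b|+\pi(d)=7.
\end{equation}

\subsection{A proof of (1)}
For $k\geq 2$, the polynomial $\Delta_3\Omega^{k-2}$ is a non-zero element of $\res(A_k)$. Its monomials have size 3 and satisfy $|d|=6k$ and $2|b|+\pi(d)=3k+1$. By \eqref{ineq}, it does not belong to $\res(A_1^k)$. So $A_1^k\neq A_k$, and (1) follows from \eqref{dims}.

\subsection{A proof of (2)}
Choose $f\in A_2$ with $\res(f)=\Delta_3$. Consider the graded domains
\[
B=\bigoplus_{j\geq 0}A_1^{2j}\ \subseteq\ B'=B[f]\ \subseteq\ \bigoplus_{j\geq 0}A_{2j},
\]
graded by $j$. Both $B$ and $B'$ are generated in degree one.

We first show that $f$ is not integral over $B$. Otherwise, there is an equation
\[
f^l+\beta_1f^{l-1}+\cdots+\beta_l=0,\qquad\beta_j\in A_1^{2j}.
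\]
Apply $\res$, set the variables with indices outside $\EE_3$ to zero, and keep the monomials with $|d|=12l$ and $2|b|+\pi(d)=7l$. By \eqref{violate}, a contribution of the term $\beta_jf^{l-j}$ would come from a monomial of $\res(\beta_j)$ with $|d|=12j$ and $2|b|+\pi(d)=7j$. There is none by \eqref{ineq}. This leaves $\Delta_3^l=0$, a contradiction.

By the Weyl dimension formula, $\dim A_k$ is a polynomial in $k$. The dimension of $A_1^k$ is a polynomial in $k$ for large $k$, and it is at most $\dim A_k$. So the limit in (2) exists, and it is at most $\lim_j\dim B_j/\dim B'_j$. The latter is $0$ if $Z=\Proj B$ has smaller dimension than $Z'=\Proj B'$. If both have dimension $e$, it equals $\deg Z/\deg Z'$.

It remains to show that $\deg Z<\deg Z'$ in the second case. This is a standard consequence of non-integrality (see also~\cite{SUV}), and we include the argument. The linear system $B_1$ defines a dominant, generically finite rational map from $Z'$ to $Z$. Its base locus is non-empty, because otherwise $B'/B_1B'$ would be finite-dimensional and $B'$ would be finite over $B$. Take $e$ general members of $B_1$. They cut out $\deg Z$ distinct points of $Z$, and each of these has a finite, non-empty fiber outside the base locus. So their common zero set in $Z'$ has at least $\deg Z$ isolated points outside the base locus. It also contains the base locus, and hence has at least $\deg Z+1$ irreducible components. By B\'ezout's inequality \cite[Example 12.3.1]{Ful}, the number of irreducible components of a linear section of $Z'$ is at most $\deg Z'$. This proves (2).

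\subsection{A proof of (3)}
Let $2\leq k\leq n-1$ and $m=k+1$. Assume that $A_k$ is the sum of the spaces $A_{k'}A_{k''}$ with $k',k''\geq 1$ and $k'+k''=k$. By Corollary \ref{elements}, a monomial of $\Delta_m$ is then a product of a monomial occurring in $\res(A_{k'})$ and a monomial occurring in $\res(A_{k''})$, for some such $k'$ and $k''$. By \eqref{occur}, this contradicts (R3).

\end{document}
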